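\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{idefn}{Definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\caA}{\mathcal A}\newcommand{\caB}{\mathcal B}
\newcommand{\caF}{\mathcal F}\newcommand{\caG}{\mathcal G}
\newcommand{\caH}{\mathcal H}\newcommand{\caK}{\mathcal K}
\newcommand{\caL}{\mathcal L}\newcommand{\caM}{\mathcal M}
\newcommand{\caO}{\mathcal O}\newcommand{\caU}{\mathcal U}
\newcommand{\caV}{\mathcal V}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbC}{\mathbb C}\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\id}{id}
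\DeclareMathOperator{\Mat}{M}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Complete classification of gapped quantum spin chains\\ with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata attached a $\bbZ_2$-index to every reflection invariant finite range spin chain with a unique gapped ground state, and proved that it is constant along $C^1$-paths admitting gapped boundary conditions. We prove the converse: two such interactions with the same index are joined by such a path, of finite range and without auxiliary spins. If a period is imposed as well, there is exactly one further $\bbZ_2$-invariant, and there are exactly four phases for every period and every spin. For the invariance of the indices, continuity of each interaction term and a uniform bulk gap suffice. The uniformity cannot be omitted. We construct a smooth path of reflection invariant interactions, each with a unique gapped ground state, along which the index jumps.
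\end{abstract}

\section{Introduction}
Two symmetric Hamiltonians belong to the same symmetry protected topological (SPT) phase if a path of symmetric gapped Hamiltonians joins them \cite{GW}. An index which is constant along such paths separates phases. To classify the phases, one must also construct a path whenever the indices agree. This paper does so for quantum spin chains with reflection symmetry.

For matrix product states (MPS), the reflection index was found by Pollmann, Turner, Berg and Oshikawa \cite{PTBO}. Also working with MPS, Chen, Gu and Wen \cite{CGW} obtained four phases for reflection combined with translation; see \cite{J} for recent examples. Tasaki \cite{T} went beyond MPS in the presence of a $U(1)$ symmetry. Ogata \cite{O1} defined the index $\sigma_\omega$ for every reflection invariant unique gapped ground state. Her main theorem says that it is constant along $C^1$-paths which have a uniform gap in finite boxes under suitable boundary conditions ({\it Condition B}). By \cite{MO,BTW}, the finite boxes can be traded for a uniform bulk gap together with a differentiability assumption on the ground states; see the survey \cite{O2}.

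Completeness is known for on-site symmetries, for invertible or short-range entangled states, up to locally generated automorphisms and the addition of auxiliary spins \cite{KSY,CDJ}. De Roeck, Fraas and Carvalho \cite{DFC} proved that every gapped ground state of a finite range chain is short-range entangled. Their theorem is our main input. The automorphism it provides need not respect the reflection or a translation, and it does not preserve finite range.

We now fix the notation, which mostly follows \cite{O1}. Let $d\ge2$. Let $\caA$ be the quasi-local algebra of the chain with on-site algebra $\Mat_d$, and $\caA_X$ the subalgebra of $X\subset\bbZ$. For finite $X$, it acts on $\caH_X=(\bbC^d)^{\otimes X}$. We write $\omega|_X$ for the restriction of a state to $\caA_X$, and set $B_r(x)=[x-r,x+r]$ and $\Lambda_n=B_n(0)$. The symbol $O(r^{-\infty})$ means $O(r^{-m})$ for every $m$. Let $\beta_x$ be the translation by $x$, and $\gamma$ the automorphism which moves site $j$ to site $-1-j$. For an integer $p\ge0$, put
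\[
\gamma_p=\beta_p\circ\gamma,\qquad G_p=\text{the group generated by $\gamma$ and $\beta_p$}.
\]
These are all the groups of lattice isometries containing $\gamma$. The setting of \cite{O1} is $G_0=\{\id,\gamma\}$.

Let $\caB_f$ be the set of finite range interactions $\Phi$ with $\sup_X\|\Phi(X)\|<\infty$, and write $[H_\Phi,A]=\sum_X[\Phi(X),A]$. A state $\omega$ is a {\it $g$-gapped ground state} of $\Phi$, where $g>0$, if
\begin{equation}\label{gap}
\omega(A^*[H_\Phi,A])\ge g\bigl(\omega(A^*A)-|\omega(A)|^2\bigr)\quad\text{for all local }A.
\end{equation}
It is a {\it ground state} if this holds with $g=0$. We say that $\Phi$ has a {\it unique gapped ground state} if it has only one ground state and that state is gapped.

\begin{idefn}
A {\it gapped path} is a family $\Phi(s)\in\caB_f$, $s\in[0,1]$, with uniformly bounded ranges and norms, such that each term $\Phi(X;s)$ is continuous in $s$, and each $\Phi(s)$ has a unique ground state $\omega_s$, which is $g$-gapped with $g$ independent of $s$.
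\end{idefn}

Ogata's construction applies to $\gamma_p$ too, and gives a sign $\sigma^{(p)}_\omega$ (Definition \ref{index}). We put $\ind_0\omega=\sigma_\omega$, and $\ind_p\omega=(\sigma_\omega,\sigma_\omega^{(p)})$ for $p\ge1$.

\begin{ithm}[See Theorem \ref{main}]
Two $G_p$-invariant interactions in $\caB_f$ with unique gapped ground states are joined by a $G_p$-invariant gapped path if and only if their ground states have the same $\ind_p$. The path can be chosen piecewise linear and, up to additive constants, to satisfy Condition B. There are exactly two phases for $p=0$, and exactly four for each $p\ge1$.
\end{ithm}

No spins are added and the period is not enlarged. The range along the path is finite, but may exceed that of the endpoints. The ``only if'' part needs neither differentiability nor boundary conditions, because each index is the sign of the expectation of one local observable (Theorem \ref{local}). One might hope to drop the uniformity of the gap as well. This is impossible.

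\begin{ithm}[See Theorem \ref{jump}]
There is a path of reflection invariant interactions of bounded range, $C^\infty$ for the norm $\sup_X\|\Phi(X)\|$, each having a unique gapped ground state, along which $\sigma_\omega$ is not constant.
\end{ithm}

Section \ref{sec2} proves the invariance, using the partial reflection studied for MPS in \cite{C,PT}. Section \ref{sec3} reduces the construction of finite range paths to a question about states. Its combination of spectral flow and relative bounds comes from the stability theory of \cite{BHM,MZ,DS}. Section \ref{sec4} settles $p=0$ by concentrating the entanglement at the mirror, as proposed in \cite{SHFH}. Section \ref{sec5} treats $p\ge1$. The main point there is that truncating the Schmidt spectrum of a periodic gapped ground state gives an MPS in the same symmetric phase. Section \ref{sec6} contains the counterexample.

\section{The $\bbZ_2$-indices and partial reflections}\label{sec2}
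For a finite interval $I$, possibly an empty one placed at a bond, let $I_-$ and $I_+$ be the half-lines to its left and right. Put
\[
\delta_\omega(I)=\bigl\|\omega|_{I_-\cup I_+}-\omega|_{I_-}\otimes\omega|_{I_+}\bigr\|.
\]
A gapped ground state is pure and has the split property \cite{M,DFC}. Thus its GNS representation is $\pi_-\otimes\id\otimes\pi_+$, where $\pi_\pm$ are irreducible representations of $\caA_{I_\pm}$, unique up to equivalence. We denote by $\rho_{I_\pm}$ the density matrices of $\omega|_{I_\pm}$ in these representations. We shall use the following results.

\begin{thm}[Theorems 2.1 and 4.6 and Proposition 5.1 of \cite{DFC}]\label{dfc}
Let $\omega$ be a gapped ground state of $\Phi\in\caB_f$. There are $C,c>0$, depending on $\Phi$ and $\omega$, such that:
\begin{enumerate}
\item $\delta_\omega(I)\le Ce^{-c|I|}$ for all $I$.
\item There is a unitary $u\in\caA$ with $\dist(u,\caA_{\Lambda_r})\le Ce^{-cr}$ such that $\omega(u^*\cdot u)$ is a product of states on $(-\infty,-1]$ and $[0,\infty)$.
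\item $\omega$ is the composition of a pure product state with the time-one evolution of a time-dependent interaction $\Psi(t)$, supported on intervals, with terms continuous in $t$ and $\|\Psi(I;t)\|\le Ce^{-c|I|}$.
\end{enumerate}
\end{thm}

Let $\omega$ be pure, split and $\gamma_p$-invariant, and let $I$ be symmetric under $j\mapsto p-1-j$. We may take $\pi_-=\pi_+\circ\gamma_p$, so that the GNS vector $\Omega$ lies in $\caH\otimes\caH_I\otimes\caH$. Let $F$ exchange the two outer factors. Let $U_I\in\caA_I$ be the {\it partial reflection}, which reverses the order of the tensor factors of $\caH_I$. The involution $FU_I$ implements $\gamma_p$ in an irreducible representation, so $\Omega$ is an eigenvector of it.

\begin{defn}\label{index}
The sign $\sigma_\omega^{(p)}$ is defined by $FU_I\Omega=\sigma_\omega^{(p)}\Omega$.
\end{defn}

A change of $\pi_+$ by a unitary $V$ has no effect, since $V\otimes V$ intertwines the flips. Enlarging $I$ amounts to writing $\caH=\bbC^d\otimes\caH'$ and leaves $FU_I$ unchanged. Taking $I$ empty shows that $\sigma^{(0)}_\omega$ is the index $\sigma_\omega$ of \cite[Definition 2.7]{O1}.

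\begin{lem}\label{purity}
Let $\omega$ be pure and split.
\begin{enumerate}
\item The $d^{|I|}$ largest eigenvalues of $\rho_{I_+}$ have sum at least $1-\delta_\omega(I)$.
\item In the situation of Definition \ref{index}, $|\sigma_\omega^{(p)}\omega(U_I)-\Tr\rho_{I_+}^2|\le\delta_\omega(I)$.
\end{enumerate}
\end{lem}
\begin{proof}
The support projection $Q$ of $\omega|_{I^c}$ has rank at most $d^{|I|}$, and $\Tr((\rho_{I_-}\otimes\rho_{I_+})Q)\ge1-\delta_\omega(I)$. The $d^{|I|}$ largest eigenvalues of $\rho_{I_-}\otimes\rho_{I_+}$ involve at most $d^{|I|}$ eigenvalues of $\rho_{I_+}$, which gives {\it 1}. For {\it 2}, note that $\sigma_\omega^{(p)}\omega(U_I)=\langle\Omega,F\Omega\rangle$, that $\rho_{I_-}=\rho_{I_+}$, and that $\Tr((\rho\otimes\rho)F)=\Tr\rho^2$.
\end{proof}

Let $\caG(M,g)$ be the set of all $g$-gapped ground states of interactions whose range and whose terms are bounded by $M$. We need decay of $\delta_\omega$ which is uniform on this set.

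\begin{prop}\label{uniform}
$\sup\{\delta_\omega(I):\omega\in\caG(M,g),\ |I|\ge n\}\to0$ as $n\to\infty$.
\end{prop}
\begin{proof}
Otherwise, after translations, there are $\omega_j\in\caG(M,g)$, with interactions $\Phi_j$, and intervals $I_j\nearrow\bbZ$ such that $\inf_j\delta_{\omega_j}(I_j)>0$. Passing to a subsequence, assume that $\Phi_j(X)\to\Phi(X)$ for each $X$ and that $\omega_j\to\omega$ weakly$^*$. Then (\ref{gap}) holds for $\omega$ and $\Phi$. Take $u$ from Theorem \ref{dfc} for this limit state. Put $\psi_j=\omega_j(u^*\cdot u)$, and let $\hat\psi_j$ be the product of its restrictions to $(-\infty,-1]$ and $[0,\infty)$. The sequences $\psi_j$ and $\hat\psi_j$ have the same weak$^*$ limit.

Work in the GNS representation of $\omega_j$, factorized at the bond $(-1,0)$. Let $H_j$ be the GNS Hamiltonian, and $W_j$ the sum of the terms of $\Phi_j$ crossing this bond. The unitary group of $H_j-W_j$ implements the decoupled dynamics, so it normalizes both type I factors. Hence it has the form $e^{itH_-}\otimes e^{itH_+}$. The operators $H_\pm$ are bounded below because $H_j-W_j$ is. Therefore the expectation of $H_j-W_j$ in a normal state depends only on the two marginals of the state. Now
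\[
uH_ju^*=(H_j-W_j)+W_j',\qquad W_j'=W_j+u[H_{\Phi_j},u^*]\in\caA .
\]
This operator has gap $g$ above its null vector $u\Omega_j$, which represents $\psi_j$. If $\varrho_j$ is the density matrix of $\hat\psi_j$, we obtain
\[
\tfrac g4\|\hat\psi_j-\psi_j\|^2\le g\bigl(1-\langle u\Omega_j,\varrho_ju\Omega_j\rangle\bigr)\le(\hat\psi_j-\psi_j)(W_j').
\]
By the localization of $u$, the $W_j'$ converge in norm, so the right hand side tends to $0$. But $\delta_{\omega_j}(I_j)\le\|\hat\psi_j-\psi_j\|+6\dist(u,\caA_{I_j})$, a contradiction.
\end{proof}

\begin{thm}\label{local}
There are $n_0$ and $c>0$, depending only on $d,M,g$, such that
\[
\sigma_\omega^{(p)}\,\omega(U_I)\ge c
\]
for every $\gamma_p$-invariant $\omega\in\caG(M,g)$ and every interval $I$ symmetric under $j\mapsto p-1-j$ with $|I|\ge n_0$.
\end{thm}
\begin{proof}
Choose $r$ such that $\delta_\omega(I)\le1/2$ on $\caG(M,g)$ whenever $|I|=r$. By Lemma \ref{purity} {\it 1}, every right half-line has $\Tr\rho^2\ge d^{-r}/4=:2c$. Choose $n_0$ such that $\delta_\omega(I)\le c$ for $|I|\ge n_0$, and apply Lemma \ref{purity} {\it 2}.
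\end{proof}

\section{Classification of gapped Hamiltonians with the reflection symmetry}\label{sec3}
We recall Condition B \cite[Definition 3.4]{O1}. It concerns a path $\Phi(s)$ of reflection invariant interactions of bounded range with unique ground states. It asks for $R,g>0$, an increasing sequence $n_k$, $C^1$-functions $a<b$, and boundary interactions $\Psi_k(s)$ supported in $\Lambda_{n_k}\setminus\Lambda_{n_k-R}$, with two properties.
\begin{itemize}
\item All terms $\Phi(X;s)$ and $\Psi_k(X;s)$ are continuous and piecewise $C^1$. Their norms, and $|X|$ times the norms of their derivatives, are uniformly bounded.
\item The spectrum of $\sum_{X\subset\Lambda_{n_k}}(\Phi+\Psi_k)(X;s)$ consists of a nonempty part in $[a(s),b(s)]$, whose diameter tends to $0$ as $k\to\infty$, and a nonempty part in $[b(s)+g,\infty)$.
\end{itemize}
The second property forces the ground state energy density to vanish, so additive constants have to be normalized. We can now state the main theorem.

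\begin{thm}\label{main}
Let $d\ge2$ and $p\ge0$. Let $\Phi_0,\Phi_1\in\caB_f$ be $G_p$-invariant, with unique gapped ground states $\omega_0,\omega_1$. The following are equivalent.
\begin{enumerate}
\item $\ind_p\omega_0=\ind_p\omega_1$.
\item A $G_p$-invariant gapped path joins $\Phi_0$ to $\Phi_1$.
\item A piecewise linear $G_p$-invariant gapped path $\Phi(s)$ joins $\Phi_0$ to $\Phi_1$, and its normalization $\hat\Phi(X;s)=\Phi(X;s)-\omega_s(\Phi(X;s))$ satisfies Condition B.
\end{enumerate}
Both values of $\ind_0$ occur, and all four values of $\ind_p$ occur for each $p\ge1$.
\end{thm}

Clearly {\it 3} implies {\it 2}. Along a gapped path, $\omega_s$ is $G_p$-invariant and weakly$^*$ continuous, because it is the only ground state and limits of ground states are ground states. So {\it 2} implies {\it 1} by Theorem \ref{local}. The rest of the proof occupies this section and the next two.

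We first enlarge the space of Hamiltonians. Put
\[
\|A\|_{m,x}=\|A\|+\sup_{r\ge0}(1+r)^m\dist(A,\caA_{B_r(x)}).
\]
Let $\caF$ be the real Fr\'echet space of families $h=(h_x)_{x\in\bbZ}$ of self-adjoint elements with $\|h\|_m=\sup_x\|h_x\|_{m,x}<\infty$ for all $m$. Ground states of $h$ are defined as in (\ref{gap}), with $[h,A]=\sum_x[h_x,A]$. The inequality extends by continuity to all $A$ with finite norms $\|A\|_{m,x}$. To $\Phi\in\caB_f$ we associate the family $h_x=\sum_{X\ni x}\Phi(X)/|X|$.

A {\it flow} is the solution of $\partial_s\alpha_s(A)=\alpha_s(i[k(s),A])$, $\alpha_0=\id$, where the generator $k(s)$ is bounded in $\caF$ and, apart from finitely many jump times, each $k_x(s)$ is norm continuous. Telescoping turns elements of $\caF$ into interactions decaying faster than every power. Hence the Lieb--Robinson estimates of \cite[Lemmas 2.3, 2.7, 2.10]{BTW} apply. They say that flows exist, and that for each $m$ there is an $m'$ with
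\begin{equation}\label{lr}
\begin{gathered}
\|[A,B]\|\le C_m\frac{\|A\|_{m,x}\|B\|_{m,y}}{(1+|x-y|)^m},\qquad
\|[h,A]\|_{m,x}\le C_m\|h\|_{m'}\|A\|_{m',x},\\
\|\alpha_s^{-1}\alpha_t(A)\|_{m,x}\le b_m(|t-s|)\|A\|_{m,x}.
\end{gathered}
\end{equation}
Here $b_m$ grows at most polynomially and depends only on a bound for $\sup_s\|k(s)\|_{m'}$. For two flows on a bounded time interval, with generators $k,k'$ in a bounded set, Duhamel's formula and (\ref{lr}) give
\begin{equation}\label{duh}
\|\alpha_s^{\pm1}(A)-(\alpha'_s)^{\pm1}(A)\|\le C_m\|A\|_{m,x}\sum_y(1+|x-y|)^{-m}\int_0^s\|k_y(t)-k'_y(t)\|\,dt .
\end{equation}
In particular, bounded termwise convergence of generators implies pointwise convergence of flows. Ground state inequalities also pass to bounded termwise limits.

The endpoints of flows form a group $\caL$, which acts termwise on $\caF$. Let $\phi$ be the product state given by the first basis vector at every site. A state $\phi\circ\alpha$ with $\alpha\in\caL$ is called {\it short-range entangled} (SRE). By Theorem \ref{dfc} and on-site rotations, gapped ground states of interactions in $\caB_f$ are SRE.

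Let $N_x\in\caA_{\{x\}}$ be the projection onto the complement of the first basis vector, and $N=(N_x)$. Let $E_X:\caA\to\caA_X$ be the conditional expectation which applies $\phi$ outside $X$. It does not increase any $\|\cdot\|_{m,x}$. For a finite interval $\Lambda$, let $\Omega_\Lambda$ be the vector of $\phi|_\Lambda$, let $P_\Lambda$ be the projection onto it, and put
\[
h^\Lambda=\sum_{x\in\bbZ}E_\Lambda\bigl(h_x-\phi(h_x)\bigr)\in\caA_\Lambda .
\]
We have $\phi(h^\Lambda)=0$ and $\phi(A^*[h,A])=\phi(A^*[h^\Lambda,A])$ for $A\in\caA_\Lambda$. So $\phi$ is a ground state of $h$ if and only if $h^\Lambda\ge0$ for all $\Lambda$, and it is $g$-gapped if and only if $h^\Lambda\ge g(1-P_\Lambda)$ for all $\Lambda$.

\begin{defn}
We call $h\in\caF$ {\it coercive} if $\phi$ is a ground state of $\alpha(h)-cN$ for some $\alpha\in\caL$ and $c>0$. The set of coercive elements is denoted by $\caU$.
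\end{defn}

\begin{lem}\label{unique}
For such $h$, the state $\phi\circ\alpha$ is gapped and is the only ground state of $h$.
\end{lem}
\begin{proof}
We may assume $\alpha=\id$ and $\phi(h_x)=0$. The gap follows from $N^\Lambda\ge1-P_\Lambda$. Let $\psi$ be a ground state and $\Lambda=\Lambda_n$. Summing the ground state inequality over $A=\kb{\Omega_\Lambda}{e_i}$, where $e_i$ is an orthonormal basis of $\caH_\Lambda$, gives $\sum_x\psi(E_{\Lambda^c}h_x-h_x)\ge0$. Hence
\begin{equation}\label{bdry}
c\,\psi(N^\Lambda)\le\psi(h^\Lambda)\le\sum_x\psi(r_x),\qquad r_x=E_\Lambda h_x+E_{\Lambda^c}h_x-h_x .
\end{equation}
The families $r$ are bounded in $\caF$, with $\phi(r_x)=0$ and $\|r_x\|\le C(1+\dist(x,\{\pm n\}))^{-2}$. Thus $\sum_x\psi(N_x)<\infty$. Every state satisfies
\begin{equation}\label{far}
\|(\psi-\phi)|_X\|^2\le4\sum_{x\in X}\psi(N_x).
\end{equation}
It follows that the right hand side of (\ref{bdry}) tends to $0$ as $n\to\infty$. So $\psi(N_x)=0$ for all $x$, and $\psi=\phi$.
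\end{proof}

\begin{lem}\label{rel}
If $b\in\caF$ and $\phi(b_x^2)=0$ for all $x$, then $\pm b^\Lambda\le C\|b\|_3N^\Lambda$ with an absolute constant $C$.
\end{lem}
\begin{proof}
Write $E_\Lambda b_x=\sum_{r\ge0}b_{x,r}$, where $b_{x,r}=E_\Lambda(E_{B_r(x)}-E_{B_{r-1}(x)})b_x$ and $B_{-1}(x)=\emptyset$. By the Schwarz inequality for the conditional expectations, the self-adjoint operator $b_{x,r}$ annihilates $\Omega_\Lambda$. Therefore $\pm b_{x,r}\le\|b_{x,r}\|\sum_{y\in B_r(x)\cap\Lambda}N_y$. Now use $\|b_{x,r}\|\le C\|b\|_3(1+r)^{-3}$ and sum over $x$ and $r$.
\end{proof}

We do not assume that the gap of a given Hamiltonian $h$ is stable. The next proposition shows that it survives in an open cone of directions, which is enough.

\begin{prop}\label{stab}
Let $q\in\caU$ have ground state $\omega$, and let $\omega$ be a gapped ground state of $h\in\caF$. There are $g>0$ and an open convex neighborhood $\caO$ of $q$ such that:
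\begin{enumerate}
\item For $q'\in\caO$ and $0<t\le1$, the element $(1-t)h+tq'$ is coercive and its ground state is $g$-gapped.
\item Along every line segment in the convex hull of $\{h\}\cup\caO$, the ground states, with $\omega$ chosen at $h$, satisfy $\omega_s=\omega_0\circ\vartheta_s$ for a flow $\vartheta$.
\end{enumerate}
In particular, taking $h=q$, the set $\caU$ is open.
\end{prop}
\begin{proof}
Applying an element of $\caL$, assume that $\omega=\phi$ and $q^\Lambda\ge cN^\Lambda$. Put $v=q'-q$ and
\[
K(u)=\bigl((1-t)h+tq+utv\bigr)^\Lambda,\qquad u\in[0,1].
\]
There is $g>0$, independent of $t$ and $\Lambda$, with
\begin{equation}\label{two}
K(0)\ge2g(1-P_\Lambda),\qquad K(0)\ge tcN^\Lambda .
\end{equation}
Let $[0,u_0]$ be the largest subinterval of $[0,1]$ starting at $0$ on which the two lowest eigenvalues of $K(u)$, counted with multiplicity, differ by at least $g/2$.

We use the spectral flow \cite{BMNS}. Fix a real Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $(-g/2,g/2)$. With $V_x=tE_\Lambda(v_x-\phi(v_x))$ and $\tau^u_z=\Ad e^{izK(u)}$, put
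\[
\bar V_x(u)=\int w(z)\tau^u_z(V_x)\,dz,\qquad D_x(u)=\int w(z)\int_0^z\tau^u_{z'}(V_x)\,dz'\,dz .
\]
Let $U'=i(\sum_xD_x)U$ with $U(0)=1$. Since $i[K,D_x]=\bar V_x-V_x$, we have
\[
(U^*KU)'=\sum_xU^*\bar V_xU .
\]
On $[0,u_0]$, each $\bar V_x$ commutes with the ground state projection of $K$. By first order perturbation theory, the ground state projection of $U^*KU$ is then constant, equal to $P_\Lambda$. So $\Omega_\Lambda$ is an eigenvector of every $U^*\bar V_xU$. Integrating and subtracting these eigenvalues gives
\[
U(u)^*K(u)U(u)=K(0)+\sum_xb_x+e(u),\qquad b_x\Omega_\Lambda=0,\quad e(u)\in\bbR .
\]
Apply (\ref{lr}) first to $\tau^u$, and then to the flow $\Ad U^*$, whose generator is $-D$. This gives $m\ge3$ and $C$, independent of $t,u,\Lambda$, such that $\|b\|_3\le Ct\|v\|_3$ whenever $\|v\|_m\le1$.

Let $\caO=\{q+v:\|v\|_m<\varepsilon\}$ with $\varepsilon$ small. Lemma \ref{rel} and (\ref{two}) give $\pm\sum_xb_x\le\frac12tcN^\Lambda\le\frac12K(0)$. Hence
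\begin{equation}\label{half}
U(u)^*K(u)U(u)-e(u)\ge\tfrac12K(0),
\end{equation}
and both sides annihilate $\Omega_\Lambda$. Thus the gap at $u_0$ is at least $g$. By continuity of the eigenvalues, $u_0=1$.

Now let $\Lambda\nearrow\bbZ$. By (\ref{duh}) and dominated convergence, the dynamics $\tau^u$ converge, the generators $D(u)$ converge boundedly and termwise, and $\Ad U(1)^*$ converges to some $\alpha\in\caL$. By (\ref{two}) and (\ref{half}), $\phi$ is a $g$-gapped ground state of $\alpha((1-t)h+tq')$, and it remains a ground state after subtracting $\frac12tcN$. This proves {\it 1}.

We have also shown that $k^\Lambda$ has a simple lowest eigenvalue with gap $g$ for every $k$ in the convex hull, and that its ground state converges to that of $k$. The same construction of the spectral flow and the same limit, applied to a line segment, prove {\it 2}.
\end{proof}

We now bring in the symmetry. The group $G_p$ acts isometrically on $\caF$ by $(\eta\cdot h)_{\eta(x)}=\eta(h_x)$. Let $\caF_p$ be the fixed subspace, and $\caU_p=\caU\cap\caF_p$. Average $\eta\cdot h$ over $\eta\in\{\beta_{jp},\gamma\beta_{jp}:|j|\le n\}$, and take the termwise limit in $n$ along a fixed free ultrafilter. The limit exists because balls for $\|\cdot\|_{1,x}$ are norm compact. This defines a linear projection $\caM:\caF\to\caF_p$ which does not increase any norm.

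\begin{lem}\label{parent}
Let $\omega$ be a $G_p$-invariant SRE state. The elements of $\caU_p$ with ground state $\omega$ form a convex set. It contains an element $q$ with $0\le q_x\le1$ and $\omega(q_x)=0$ for all $x$.
\end{lem}
\begin{proof}
Convexity is immediate from the definition. Write $\omega=\phi\circ\alpha$ and put $q^0=\alpha^{-1}(N)$. The families $\alpha(\eta^{-1}\cdot q^0)$, $\eta\in G_p$, are bounded in $\caF$ and satisfy the hypothesis of Lemma \ref{rel}. So $\omega$ is a ground state of $Cq^0-\eta^{-1}\cdot q^0$, with $C$ independent of $\eta$. By invariance, it is a ground state of $C\eta\cdot q^0-q^0$, and hence of $C\caM q^0-q^0$. Take $q=\caM q^0$.
\end{proof}

\begin{defn}
We denote by $[\omega]_p$ the connected component of $\caU_p$ containing this convex set.
\end{defn}

\begin{prop}\label{polygon}
In the setting of Theorem \ref{main}, statement {\it 3} holds if $[\omega_0]_p=[\omega_1]_p$.
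\end{prop}
\begin{proof}
For $i=0,1$, let $h^i\in\caF_p$ be associated to $\Phi_i$, let $q^i$ be given by Lemma \ref{parent}, and let $\caO_i$ be given by Proposition \ref{stab} for this pair. By connectedness, $\caO_0$ and $\caO_1$ are linked by a finite chain of neighborhoods from Proposition \ref{stab}, with consecutive ones meeting in $\caF_p$. Finite range families are dense in $\caF_p$, because $(E_{B_r(x)}k_x)_x\to k$ as $r\to\infty$. Choose one in each intersection, and regard it as the interaction with $\Phi(B_r(x))=k_x$.

Interpolate linearly from $\Phi_0$ through these interactions to $\Phi_1$. By Lemma \ref{unique} and Proposition \ref{stab}, this is a $G_p$-invariant gapped path, with some gap $g$. Concatenating a flow from $\phi$ to $\omega_0$ with the flows along the segments, we have $\omega_s=\phi\circ\alpha_s$ for a single flow started at $s=-1$. In particular, $\hat\Phi$ has the regularity required by Condition B.

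It remains to construct the boundary terms. Let $h(s)$ be associated to $\hat\Phi(s)$, so that $\omega_s(h_x(s))=0$. For $\Lambda=\Lambda_n$, let $\alpha_s^\Lambda$ be the flow on $\caA_\Lambda$ obtained by applying $E_\Lambda$ to every term of the generator of $\alpha_s$. The operator $(\alpha_s^\Lambda)^{-1}\bigl(\alpha_s(h(s))^\Lambda\bigr)$ has the simple lowest eigenvalue $0$ and gap $g$. It equals $\sum_{X\subset\Lambda}\hat\Phi(X;s)+\sum_xc_x(s)$, where
\[
c_x(s)=(\alpha_s^\Lambda)^{-1}E_\Lambda\alpha_s(h_x(s))-\sum_{X:\,x\in X\subset\Lambda}\hat\Phi(X;s)/|X| .
\]
By (\ref{lr}) and (\ref{duh}), the families $c(s)$ are bounded in $\caF$, their terms are Lipschitz in $s$, and $\|c_x(s)\|\le C(1+\dist(x,\{\pm n\}))^{-2}$. All constants are independent of $n,x,s$. Hence the functions $s\mapsto\sum_xc_x(s)$ are uniformly bounded and equicontinuous. For a fixed large $R$, their values lie within $g/8$ of self-adjoint elements of $\caA_{\Lambda_n\setminus\Lambda_{n-R}}$.

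Interpolate these elements linearly on a fixed fine grid in $[0,1]$. This gives a boundary term $\Psi_n(s)$ within $g/4$ of $\sum_xc_x(s)$, with uniformly bounded norm and derivative. The resulting Hamiltonian on $\Lambda_n$ has one simple eigenvalue in $[-g/4,g/4]$, and the rest of its spectrum lies in $[3g/4,\infty)$.
\end{proof}

\section{Completeness of the $\bbZ_2$-index}\label{sec4}
Put $I_r=[-r,r-1]$. For $\sigma=\pm1$, fix a unit vector $\xi_\sigma\in\caH_{I_1}$ with $U_{I_1}\xi_\sigma=\sigma\xi_\sigma$. Let $\phi_\sigma$ be the state given by $\xi_\sigma$ on $I_1$ and by $\phi$ elsewhere. It has index $\sigma$, and it is the unique gapped ground state of the reflection invariant Hamiltonian $1-\kb{\xi_\sigma}{\xi_\sigma}+\sum_{x\notin I_1}N_x$. In view of Proposition \ref{polygon}, the following completes the proof of Theorem \ref{main} for $p=0$.

\begin{prop}
If $\omega$ is a reflection invariant gapped ground state of some $\Phi\in\caB_f$ and $\sigma=\sigma_\omega$, then $[\omega]_0=[\phi_\sigma]_0$.
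\end{prop}
\begin{proof}
Composition with a flow $\vartheta$ whose generator lies in $\caF_0$ does not change $[\,\cdot\,]_0$. Indeed, for $q\in\caU_0$, the path $\vartheta_s^{-1}(q)$ lies in $\caU_0$ and is continuous by (\ref{lr}).

Write $\omega=\phi\circ\alpha_1$, where $\alpha$ has generator $k$. For $x\ge0$, put $\tilde k_x=E_{[0,\infty)}k_x$ and $\tilde k_{-1-x}=\gamma(\tilde k_x)$. The flow $\tilde\alpha$ of $\tilde k\in\caF_0$ is the tensor product of a flow on the right half-line and its mirror image. So $\psi=\omega\circ\tilde\alpha_1^{-1}$ is pure and split, it has index $\sigma$ by \cite[Theorem 2.9]{O1}, and $[\psi]_0=[\omega]_0$. By (\ref{duh}),
\[
\psi(N_x)\le\|\tilde\alpha_1^{-1}(N_x)-\alpha_1^{-1}(N_x)\|=O(x^{-\infty})\qquad(x\to+\infty).
\]
Reflection invariance gives the same decay of $\psi(N_x)$ as $x\to-\infty$.

By (\ref{far}) and \cite[Corollary 2.6.11]{BR}, $\psi$ is given by a vector $\Xi$ in the GNS space of $\phi$. In that space $FU_I$ is the reflection of all tensor factors, and it multiplies $\Xi$ by $\sigma$. It commutes with $Q_r=\prod_{x\notin I_r}(1-N_x)$, and $\|\Xi-Q_r\Xi\|=O(r^{-\infty})$. Let $\Xi_1$ be the vector of $\phi_\sigma$. For $r\ge2$, let $\Xi_r$ be the normalization of $Q_r\Xi$, or $\Xi_1$ if $Q_r\Xi=0$.

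We can regard $\Xi_r$ and $\Xi_{r+1}$ as vectors of $\caH_{I_{r+1}}$, lying in the same eigenspace of $U_{I_{r+1}}$. A rotation in their span gives a self-adjoint $b_r\in\caA_{I_{r+1}}$ with
\[
\gamma(b_r)=b_r,\qquad e^{-ib_r}\Xi_r=\Xi_{r+1},\qquad\|b_r\|\le\tfrac\pi2\|\Xi_{r+1}-\Xi_r\|=O(r^{-\infty}).
\]
Take continuous functions $f_r=O(r^2)$ of integral $1$, supported in $(1-\frac1r,1-\frac1{r+1})$. Consider the generator with terms $\frac12\sum_rf_r(s)b_r$ at $x=-1,0$, and no other terms. It is bounded and continuous in $\caF_0$, and its flow carries $\phi_\sigma$ to $\psi$.
\end{proof}

\section{Periodic chains and matrix product states}\label{sec5}
From now on $p\ge1$. We begin with a criterion for a state to lie in a given component. For a state $\psi$, put
\[
\varepsilon_\psi(r)=\sup_x\bigl\|\psi|_{B_r(x)\cup B_{2r}(x)^c}-\psi|_{B_r(x)}\otimes\psi|_{B_{2r}(x)^c}\bigr\| .
\]
We use standard facts on fidelity and completely bounded norms, for which we refer to \cite{Wa}.

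\begin{lem}\label{approx}
Let $\omega$ be a $G_p$-invariant SRE state, and let $\psi_j$ be $G_p$-invariant pure states. Suppose that there are integers $\ell_j\to\infty$ and a function $f(r)=O(r^{-\infty})$ with
\[
\sup_x\|(\psi_j-\omega)|_{B_{\ell_j}(x)}\|\le f(\ell_j),\qquad\varepsilon_{\psi_j}(r)\le f(r)\quad(r\ge\ell_j).
\]
Then, for large $j$, the state $\psi_j$ is SRE and $[\psi_j]_p=[\omega]_p$.
\end{lem}
\begin{proof}
Fix $j$ and $x$. Write $\ell=\ell_j$ and $B_r=B_r(x)$, and let $\Xi$ be the GNS vector of $\psi_j$. For $r\ge\ell$, choose purifications $\xi$ of $\psi_j|_{B_r}$ and $\xi'$ of $\psi_j|_{B_{2r}^c}$, with large auxiliary spaces $\caK$ and $\caK'$. Uhlmann's theorem gives an isometry $V:\caH_{B_{2r}\setminus B_r}\to\caK\otimes\caK'$ with $\|V\Xi-\xi\otimes\xi'\|^2\le f(r)$. Then $Y_r=V^*(\kb\xi\xi\otimes1)V\in\caA_{B_{2r}}$ satisfies
\[
0\le Y_r\le1,\qquad\|(1-Y_r)\Xi\|\le f(r)^{1/2},\qquad\|AY_r\|\le\|A\xi\|=\|A\Xi\|\quad(A\in\caA_{B_r}).
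\]

Take $q$ from Lemma \ref{parent}. With $r_i=2^i\ell$, define contractions $A_i\in\caA_{B_{r_i}}$ by
\[
A_0=(E_{B_\ell}q_x)^{1/2},\qquad A_{i+1}=A_i(1-Y_{r_i}).
\]
The first hypothesis and $\omega(q_x)=0$ give $\|A_0\Xi\|=O(\ell^{-\infty})$. Moreover $\|A_{i+1}\Xi\|\le f(r_i)^{1/2}$. Thus $\|A_{i+1}-A_i\|\le\|A_i\Xi\|=O(r_i^{-\infty})$, uniformly in $i,j,x$. The limit $q^j_x=\lim_iA_i^*A_i$ therefore exists and satisfies
\[
q_x^j\ge0,\qquad\psi_j(q_x^j)=0,\qquad\|q^j-q\|_m=O(\ell_j^{-\infty})\quad\text{for every }m.
\]
The family $\caM q^j$ has the same three properties. By the first two, $\psi_j$ is a ground state of it. By the third and Proposition \ref{stab}, it belongs to $[\omega]_p$ for large $j$. Lemma \ref{unique} completes the proof.
\end{proof}

Next we recall MPS; see \cite{FNW,EH,Wo} for the background. We call the intervals $[jp,jp+p-1]$ blocks. The standard basis vectors $\psi_\mu$ of a block are labelled by $\mu\in\{1,\dots,d\}^p$, and $\bar\mu$ denotes the reversed label. Let $v=(v_\mu)$ be a tuple of $k\times k$ matrices. For a word $\boldsymbol\mu=(\mu_1,\dots,\mu_l)$, put $v_{\boldsymbol\mu}=v_{\mu_1}\cdots v_{\mu_l}$. For an observable $A$ on $l$ consecutive blocks, define operators on $\Mat_k$, equipped with the trace norm, by
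\[
T_v(X)=\sum_\mu v_\mu^*Xv_\mu,\qquad T_{v,A}(X)=\sum_{\boldsymbol\mu,\boldsymbol\nu}A_{\boldsymbol\mu\boldsymbol\nu}\,v_{\boldsymbol\nu}^*Xv_{\boldsymbol\mu}.
\]
We call $v$ {\it admissible} if the spectral radius $\theta$ of $T_v$ is positive and is an algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. Let $\Pi$ be the corresponding spectral projection, and put
\[
\omega_v(A)=\theta^{-l}\tr(\Pi T_{v,A}),
\]
where $\tr$ is the trace of an operator on $\Mat_k$. This is the limit of the states on rings of $n$ blocks given by the vectors $\sum_{\boldsymbol\mu}\overline{\Tr v_{\boldsymbol\mu}}\,\psi_{\boldsymbol\mu}$. It depends continuously on $v$. It is unchanged under similarities, multiplication by a nonzero scalar, and $v\mapsto v\oplus0$.

The tuple is {\it primitive} if its words of some length span $\Mat_k$, or equivalently if it is irreducible and admissible. Every admissible tuple gives the same state as a primitive one. To see this, put it in block triangular form with irreducible diagonal blocks. By the Cauchy--Schwarz inequality, $\theta$ belongs to the transfer operator of one diagonal block, and only this block contributes to the limit. Hence $\omega_v$ is the unique gapped ground state of a parent interaction, whose terms are the complements of the support projections of $\omega_v$ on a fixed number of consecutive blocks (\cite{FNW}; see also \cite[Section 5]{O1}). This interaction is $G_p$-invariant if $\omega_v$ is.

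With $K=\sup_n\|\theta^{-n}T_v^n\|$, we have
\begin{equation}\label{mps}
\varepsilon_{\omega_v}(r)\le4kK^5\sup_{n\ge r/p-2}\|\theta^{-n}T_v^n-\Pi\| .
\end{equation}
Indeed, normalize $\theta=1$ and consider three intervals of blocks separated by $n_1$ and $n_2$ blocks. The state on their union is
\[
A_1\otimes A_2\otimes A_3\mapsto\tr(\Pi T_{v,A_3}T_v^{n_2}T_{v,A_2}T_v^{n_1}T_{v,A_1}).
\]
Replacing both $T_v^{n_i}$ by $\Pi$ gives the product of the three marginals. The completely positive maps $X\mapsto\sum\kb{\psi_{\boldsymbol\nu}}{\psi_{\boldsymbol\mu}}\otimes v_{\boldsymbol\nu}^*Xv_{\boldsymbol\mu}$, $T_v^n$ and $\Pi$ have completely bounded trace norm at most $K$. That of $T_v^n-\Pi$ is at most $k\|T_v^n-\Pi\|$. So each replacement costs at most $kK^5\|T_v^{n_i}-\Pi\|$. The same bound then holds on the two outer intervals, and (\ref{mps}) follows.

We now impose the reflection. For an invertible matrix $J$ with $J^T=\sigma J$, and a sign $a$, consider the complex vector space
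\[
\caV(J,a)=\{v:\ v_{\bar\mu}^TJ=aJv_\mu\text{ for all }\mu\}.
\]
We say that its elements have {\it type} $(\sigma,a)$. These are the two signs of \cite{PTBO,CGW}. A similarity replaces $J$ by a congruent matrix and preserves the type. Reversing a ring of $n$ blocks multiplies the ring vector of $v\in\caV(J,a)$ by $a^n$, so $\omega_v$ is $G_p$-invariant when $v$ is admissible. The second part of the next lemma is a symmetric version of the connectedness results of \cite{BO,SW}.

\begin{lem}\label{types}
\begin{enumerate}
\item For every type and every sufficiently large even $k$, the space $\caV(J,a)$ contains a primitive tuple.
\item For admissible $v$ of type $(\sigma,a)$, the component $[\omega_v]_p$ depends only on $(\sigma,a)$.
\item For primitive $v$ of type $(\sigma,a)$, we have $\ind_p\omega_v=(\sigma,\sigma a)$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it 1.} All $J$ with given $k$ and $\sigma$ are congruent. The labels $(1,\dots,1)$ and $(2,\dots,2)$ are fixed by reversal. Setting the other matrices to zero, it suffices to find a primitive pair $A,B$ in $\{X:X^TJ=aJX\}$. An irreducible tuple which is not primitive has a period $m\ge2$, and its words of length not divisible by $m$ are traceless \cite{EH,Wo}. So it suffices to satisfy the three Zariski open conditions
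\[
A,B\text{ generate }\Mat_k,\qquad\Tr A^2\ne0,\qquad\Tr A^3BAB^2\ne0 .
\]
We may check separately that each of them can hold.

If $a=-1$, the space is the simple Lie algebra $\mathfrak{so}_k$ or $\mathfrak{sp}_k$. It acts irreducibly and is generated by two elements \cite{K}, which gives the first condition. If $a=1$, then for the standard $J$ the space contains the real symmetric matrices ($\sigma=1$) or the quaternionic Hermitian matrices ($\sigma=-1$). Take $A$ real diagonal with distinct nonzero entries, and $B$ with first row $(1,\dots,1)$. In the quaternionic case, require also $B_{23}=\mathbf i$ and $B_{24}=\mathbf j$. The generated algebra contains all matrix units and, in the second case, $\mathbf i$ and $\mathbf j$. Its complexification is $\Mat_k$.

For the trace conditions, take $J=\left(\begin{smallmatrix}0&1\\ \sigma&0\end{smallmatrix}\right)$, $A=X\oplus aX^T$ and $B=Y\oplus aY^T$. Then
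\[
\Tr A^2=2\Tr X^2,\qquad\Tr A^3BAB^2=\Tr X^3YXY^2+a\Tr X^3Y^2XY .
\]
The first is nonzero for $X=1$. For the second, label the edges of a directed $7$-cycle by the letters of $X^3YXY^2$, and let $X,Y$ be the adjacency matrices of the two kinds of edges. The two words are not cyclic rotations of each other, so the value is $1$.

{\it 2.} Near an admissible tuple, $\|\theta^{-n}T_v^n-\Pi\|\le Ce^{-cn}$ with uniform constants. If $v_j\to v$ in $\caV(J,a)$, then (\ref{mps}) and Lemma \ref{approx}, with $\ell_j\to\infty$ slowly enough, give $[\omega_{v_j}]_p=[\omega_v]_p$ for large $j$. So $[\omega_v]_p$ is locally constant on the admissible part of $\caV(J,a)$. For large even $k$, the primitive tuples form a nonempty Zariski open subset, which is connected and dense. The admissible part contains it and is therefore connected. Finally, after adding zero summands, any two tuples of the same type lie in a common space $\caV(J_1\oplus J_2\oplus J_3,a)$ with $k$ large and even.

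{\it 3.} This is the calculation of \cite{PT}. By a similarity and a rescaling, assume $\sum_\mu v_\mu v_\mu^*=1$, and let $\rho$ be the density matrix fixed by $T_v$. From $v_{\bar\mu}=aJ^{-1}v_\mu^TJ$ we get $T_v(J^*J)=J^*J$. So $\rho$ is proportional to $J^*J$, and $J^{-1}\rho^TJ=\rho$. For words of length $l\to\infty$, primitivity gives $\sum_{\boldsymbol\mu}(v_{\boldsymbol\mu})_{ij}\overline{(v_{\boldsymbol\mu})_{mn}}\to\delta_{im}\rho_{nj}$. If $I$ consists of $l$ blocks, it follows that
\[
a^l\omega_v(U_I)=\sum_{\boldsymbol\mu}\Tr(\rho J^{-1}v_{\boldsymbol\mu}^TJv_{\boldsymbol\mu}^*)\longrightarrow\Tr(\rho J^{-1}\rho^TJ^T)=\sigma\Tr\rho^2 .
\]
Apply Theorem \ref{local}, with even $l$ for $\gamma$ and odd $l$ for $\gamma_p$.
\end{proof}

It remains to reach an MPS from an arbitrary gapped ground state. The difficulty is that truncation might create slow modes of the transfer operator. We show that the mixing length after truncation is only polylogarithmic in the Schmidt cutoff, while the truncation error is bounded by a power of the cutoff.

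\begin{thm}\label{trunc}
Let $\omega$ be a $G_p$-invariant gapped ground state of some $\Phi\in\caB_f$. There is an admissible $v$ of type $(\sigma_\omega,\sigma_\omega\sigma_\omega^{(p)})$ with $[\omega_v]_p=[\omega]_p$.
\end{thm}
\begin{proof}
{\it Step 1: the truncation and its type.}
Realize $\omega$ by $\Omega\in\caH\otimes\caH$ in the representation $(\pi\circ\gamma)\otimes\pi$, so that $F\Omega=\sigma_\omega\Omega$. Both marginals of $\Omega$ are the same density matrix $\rho$. By periodicity, $\pi$ is equivalent to $\id\otimes(\pi\circ\beta_{-p})$ on $\caH_{[0,p-1]}\otimes\caH$. Write the equivalence as $\xi\mapsto\sum_\mu\psi_\mu\otimes S_\mu^*\xi$. The $S_\mu$ are the Cuntz isometries used in \cite[Section 5]{O1}, and $\pi(\kb{\psi_{\boldsymbol\mu}}{\psi_{\boldsymbol\nu}})=S_{\boldsymbol\mu}S_{\boldsymbol\nu}^*$ on the first blocks. The channel $T(X)=\sum_\mu S_\mu^*XS_\mu$ traces out the first block, and $T\rho=\rho$.

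The vector used in Definition \ref{index} for $\gamma_p$ and $I=[0,p-1]$ has components $(1\otimes S_\mu^*)\Omega$ along $\psi_\mu$. That definition and $F\Omega=\sigma_\omega\Omega$ give
\begin{equation}\label{sym}
(S_{\bar\mu}^*\otimes1)\Omega=a(1\otimes S_\mu^*)\Omega,\qquad a=\sigma_\omega\sigma_\omega^{(p)} .
\end{equation}
Let $L$ be a large integer and $\lambda=e^{-c_0L}$, where $0<c_0\le1$ is smaller than the constant $c$ of Theorem \ref{dfc}. Let $P$ be the spectral projection of $\rho$ for $[\lambda,1]$. Its rank $k$ is at most $e^L$. Define
\[
v_\mu=PS_\mu P\quad\text{on }P\caH .
\]
The bilinear form $\langle\Omega,\xi\otimes\xi'\rangle$ is nondegenerate on $P\caH$, and its matrix $J$ satisfies $J^T=\sigma_\omega J$. The Schmidt decomposition gives $(P\otimes1)\Omega=(1\otimes P)\Omega$. With (\ref{sym}), this shows that $v\in\caV(J,a)$.

Put $\rho_P=P\rho$ and $\epsilon=1-\Tr\rho_P$. By Lemma \ref{purity} {\it 1} and Theorem \ref{dfc}, $\epsilon\le d^r\lambda+Ce^{-cr}$ for every $r$. Taking $r$ to be a small multiple of $L$ gives $\epsilon=O(L^{-\infty})$. The map $T_v=PT(\cdot)P$ is a contraction, and
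\begin{equation}\label{fix}
\|T_v\rho_P-\rho_P\|_1=\|PT(\rho_P-\rho)P\|_1\le\epsilon .
\end{equation}

{\it Step 2: every state either leaks or mixes.}
Let $\varrho$ be a density matrix on $P\caH$. Since $\varrho\le\lambda^{-1}\rho$, there is $0\le Y\le\lambda^{-1}$ with $\Tr\varrho X=\langle\Omega,(Y\otimes X)\Omega\rangle$ for all $X$. Hence, for large $L$,
\[
\|T^L\varrho-\rho\|_1\le\lambda^{-1}\delta_\omega([0,pL-1])\le\tfrac14 .
\]
Let $\eta_i=\Tr T_v^i\varrho-\Tr T_v^{i+1}\varrho$ and $\eta=\sum_{i<L}\eta_i$. For $X\ge0$ with $\Tr X\le1$, we have $\|X-PXP\|_1\le2(\Tr(1-P)X)^{1/2}$. Telescoping gives
\[
\|T^L\varrho-T_v^L\varrho\|_1\le\sum_{i<L}\|(T-T_v)T_v^i\varrho\|_1\le2\sum_{i<L}\sqrt{\eta_i}\le2\sqrt{L\eta}.
\]
If $\eta\ge\frac1{64L}$, then $\|T_v^L\varrho\|_1\le1-\frac1{64L}$. Otherwise $\|T_v^L\varrho-\rho\|_1\le\frac12$, and compressing by $P$ gives $\|T_v^L\varrho-\rho_P\|_1\le\frac12$. Applying this alternative to the positive and negative parts of a self-adjoint $X$, we obtain
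\begin{equation}\label{doeblin}
T_v^LX=t\rho_P+X',\qquad|t|\le\|X\|_1,\qquad\|X'\|_1\le\bigl(1-\tfrac1{64L}\bigr)\|X\|_1,
\end{equation}
with $t$ real and $X'$ self-adjoint.

{\it Step 3: the spectrum of $T_v$.}
Put $Z=T_v^{L^3}$. Iterating (\ref{doeblin}) $L^2$ times and using (\ref{fix}), we find that $ZX$ lies within $(L^5\epsilon+e^{-L/64})\|X\|_1$ of $\bbR\rho_P$. Also $\Tr Z\rho_P=1+O(L^{-\infty})$. Consequently
\[
\|Z-\Pi_0\|=O(L^{-\infty}),\qquad\text{where}\quad\Pi_0X=\frac{\Tr ZX}{\Tr Z\rho_P}\,\rho_P .
\]
The operator $\Pi_0$ is an idempotent of rank one and norm at most $2$. Its resolvent is $(z-1)^{-1}\Pi_0+z^{-1}(1-\Pi_0)$, so the following consequences of the Neumann series have constants independent of $k$. The operator $Z$ has one simple eigenvalue $1+O(L^{-\infty})$, with spectral projection $\Pi=\Pi_0+O(L^{-\infty})$. The rest of its spectrum lies in $|z|<1/4$, and $\|Z^i(1-\Pi)\|\le C4^{-i}$. Thus $v$ is admissible, with
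\[
\theta^{L^3}=1+O(L^{-\infty}),\qquad\|\theta^{-n}T_v^n-\Pi\|\le C2^{-n/L^3}.
\]
By (\ref{mps}), for $r\ge L^6$,
\begin{equation}\label{dec}
\varepsilon_{\omega_v}(r)\le Ce^L2^{-r/(pL^3)}\le C\exp(r^{1/6})\,2^{-\sqrt r/p}.
\end{equation}

{\it Step 4: local accuracy.}
Let $A$ be supported on the first $l\le3L^6$ blocks, with $\|A\|\le1$. Then $\|T_{v,A}\|\le1$ and $\theta^l=1+O(L^{-\infty})$. Since $\Pi-\Pi_0$ has rank at most two,
\[
\omega_v(A)=\tr(\Pi_0T_{v,A})+O(L^{-\infty})=\Tr(ZT_{v,A}\rho_P)+O(L^{-\infty}).
\]
Put $n=l+L^3$, and consider the projections $P_i=\sum_{|\boldsymbol\mu|=i}S_{\boldsymbol\mu}PS_{\boldsymbol\mu}^*$, with $P_0=P$. Their product is
\[
Q=P_n\cdots P_1P_0=\sum_{|\boldsymbol\mu|=n}S_{\boldsymbol\mu}v_{\boldsymbol\mu}^*,
\]
so that $\Tr(ZT_{v,A}\rho_P)=\Tr(\rho Q^*\pi(A)Q)$. From $T\rho=\rho$ we have $\Tr\rho(1-P_i)=\epsilon$. Hence $(1-Q)\rho^{1/2}$ has Hilbert--Schmidt norm at most $(n+1)\sqrt\epsilon$. It follows that $\omega_v(A)=\omega(A)+O(L^{-\infty})$, uniformly in $A$.

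By periodicity and (\ref{dec}), Lemma \ref{approx} applies with $\ell=L^6$. It gives $[\omega_v]_p=[\omega]_p$ for large $L$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $p\ge1$. If $\ind_p\omega_0=\ind_p\omega_1$, then $[\omega_0]_p=[\omega_1]_p$ by Theorem \ref{trunc} and Lemma \ref{types} {\it 2}. Proposition \ref{polygon} gives statement {\it 3}. By Lemma \ref{types} {\it 1} and {\it 3}, parent interactions of MPS realize all four values of $\ind_p$.
\end{proof}

\section{The $\bbZ_2$-index along paths without a uniform gap}\label{sec6}
\begin{thm}\label{jump}
For every $d\ge2$ there are reflection invariant $\Phi(s)\in\caB_f$, $s\in[0,1]$, of bounded range, with the following properties. The path is $C^\infty$ for the norm $\sup_X\|\Phi(X)\|$. Every $\Phi(s)$ has a unique gapped ground state $\omega_s$. The index is $\sigma_{\omega_0}=1$, and $\sigma_{\omega_s}=-1$ for all $s>0$.
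\end{thm}

Together with Theorem \ref{main}, this shows that the two phases would merge if a gap were required only at each point of a path. The idea is that a weak field can flip a long ferromagnetic segment, and that such segments can control a dimerization pattern.

\begin{proof}
We first let each site carry a spin $\frac12$ and a control qubit. Let $m_x$ be the projection onto the control value $1$, let $X_x$ flip the control, and let $P_x$ be the singlet projection of the spins at $x$ and $x+1$. Divide $[0,\infty)$ into consecutive intervals $I_j$ of length $2^j$, $j\ge1$, and let $I_{-j}$ be their mirror images. Choose a smooth function $\chi$ with $\chi(0)=1$ and $\chi=-1$ on $[2,\infty)$. Choose a smooth function $0\le\zeta\le1$ which is positive exactly on $(0,2)$. Let $\Phi(s)$ be the nearest neighbor interaction with formal Hamiltonian
\begin{align*}
H={}&-\sum_{x\text{ even}}(1-m_x)(1-m_{x+1})P_x-\sum_{x\text{ odd}}m_xm_{x+1}P_x+10\sum_{j\ne0}\ \sum_{x,x+1\in I_j}(m_x-m_{x+1})^2\\
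&+\sum_{j\ne0}2^{-|j|}\sum_{x\in I_j}\Bigl(10\,\chi(|j|s)\,m_x-\zeta(|j|s)(X_x+P_{x-1}+P_x)\Bigr).
\end{align*}
It is reflection invariant. It is $C^\infty$ in norm because $\sup_j|j|^n2^{-|j|}<\infty$ for every $n$.

Call $I_j$ {\it frozen} if $\zeta(|j|s)=0$. The controls of a frozen interval commute with all terms of $H$. For $s=0$ all intervals are frozen, and we call $0$ the preferred control value. For $s>0$ the frozen intervals are those with $|j|s\ge2$, and we call $1$ the preferred value.

Let $I_j$ be frozen, let $H_j$ be the sum of the terms inside it, and let $e_j$ be the lowest eigenvalue of $H_j$. For fixed controls, the singlet projections occurring in $H_j$ act on disjoint bonds. Measured from $-|I_j|/2$, the lowest energy is therefore $0$ if all controls are $0$, and $1+10\chi$ if all are $1$. In all other cases it is at least $10+\min(0,10\chi)$. Here $\chi=\chi(|j|s)=\pm1$. Let $F_j$ be the projection onto the configurations in which some control of $I_j$ is not preferred. We have shown that $F_jH_j\ge(e_j+9)F_j$.

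The sum of the terms crossing the ends of $I_j$ lies between $-4$ and $0$. Put $V_i=\kb\xi{f_i}$, where $\xi$ is a ground vector of $H_j$ and $f_i$ is an orthonormal basis of $F_j\caH_{I_j}$. Then
\[
\sum_iV_i^*[H,V_i]\le e_jF_j-(e_j+9-4)F_j=-5F_j .
\]
Hence every ground state vanishes on $F_j$. Moreover its GNS Hamiltonian $H_\omega$ satisfies $F_jH_\omega\ge5F_j+\sum_iV_i^*H_\omega V_i\ge5F_j$.

When all frozen controls take the preferred value, the remaining variables form uncoupled finite clusters. For $s=0$, these are dimers on the even bonds. For $s>0$, let $[-y,y-1]$ be the union of the intervals which are not frozen; $y$ is even. There is one central cluster, made of the controls in $[-y,y-1]$ and the spins in $I=[-y-1,y]$. All other clusters are dimers on odd bonds. A ground state of $H$ restricts to a ground state of each cluster, and each dimer has a simple lowest eigenvalue and gap $1$. Uniqueness and the gap will thus follow once the central cluster is shown to have a simple lowest eigenvalue.

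For this we use the argument of Marshall and of Lieb and Mattis \cite{LM}. The cluster Hamiltonian is $SU(2)$-invariant and has an even number of spins, so every multiplet meets the sector $S^z=0$. Multiply each product basis vector in this sector by $-1$ for every down spin on an even site. In this basis the Hamiltonian has nonpositive off-diagonal entries, and it is irreducible because $\zeta>0$. By the Perron--Frobenius theorem, its ground vector in this sector is unique and has strictly positive coefficients.

Compare this vector with the product of singlets on the odd bonds of $I$, with all controls equal to $1$. The nonzero coefficients of the latter have one sign, so the two vectors are not orthogonal. They therefore have the same total spin, namely $0$, and the same reflection eigenvalue, namely $(-1)^{y+1}=-1$. In particular, the lowest eigenvalue of the cluster is simple.

For $s>0$, the state $\omega_s$ is a product of pure states on $I_-$, $I$ and $I_+$, and $\omega_s(U_I)=-1$. So $\sigma_{\omega_s}=-1$ by Lemma \ref{purity}. The state $\omega_0$ is a product across the bond $(-1,0)$, so $\sigma_{\omega_0}=1$.

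For general $d$, place the spin and the control on two neighboring sites, in mirrored order on the two half-lines, using two levels of each site. Extend all terms by zero, and add a large constant on-site penalty for the unused levels. The projections onto the unused levels commute with all terms and are treated exactly as the $F_j$.
\end{proof}

\end{document}
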